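\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\quest}[1]{\textbf{(#1)}}

\begin{document}

\title{Equivariant Markov bases in every width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial in $k$ variables defines a toric ideal that is finitely generated up to the action of the infinite symmetric group. For $k=2$, Kahle, Krone and Leykin found generators whose degree and width are linear in the largest exponent~$m$. We construct generators for every $k$ and show that linear growth fails for all $k\ge3$. The worst-case degree and width have order exactly $m^2$ for $k=3$. For $k\ge4$ they lie between $m^{k-2}$ and $m^{k-2+\min\{1,\,4/(k-2)+\eps\}}$. For exponent matrices of rank at least two our bound has the optimal exponent. We also give an explicit bound for monomial maps with several orbits of variables.
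\end{abstract}

\maketitle

\section{Introduction}

Many toric models in algebraic statistics come in families that are symmetric in a growing index set. Finiteness theorems show that the ideals of such families stabilize up to symmetry, but they rarely say where. Without that information, no computation in a finite truncation can be certified to have found all generators. This paper provides such bounds for a basic class of monomial maps.

Let $\Bbbk$ be a field, and let $Y$ consist of indeterminates $y_\alpha$, one for each $\alpha\in\NN^k$ with distinct entries. Positive integers $a_1,\dots,a_k$ define a map of \emph{width}~$k$,
\begin{equation}\label{eq:pia}
\pi_a:\Bbbk[Y]\to\Bbbk[x_j\mid j\in\NN],\qquad y_\alpha\mapsto x_{\alpha_1}^{a_1}\cdots x_{\alpha_k}^{a_k}.
\end{equation}
More generally, a matrix $W\in\NN^{s\times k}$ without zero columns defines
\begin{equation}\label{eq:piW}
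\pi_W:\ y_\alpha\mapsto\prod_{i=1}^k\prod_{l=1}^s x_{l\alpha_i}^{W_{li}}.
\end{equation}
One may also allow several orbits of variables, each with its own matrix. The group $S_\infty$ permutes the indices in $\NN$. An \emph{equivariant Markov basis} of such a map $\pi$ is a set of binomials whose orbits generate $\ker(\pi)$. We write $\mu(\pi)$ for the least possible maximal degree of such a set. We write $\omega(\pi)$ for its least possible \emph{width}, the largest number of indices occurring in one binomial.

Kahle, Krone and Leykin \cite{KKL} posed two problems about these ideals.
\begin{itemize}
\item[\quest{M}] Construct an equivariant Markov basis.
\item[\quest{BM}] Give a bound for $\omega(\pi)$.
\end{itemize}
They solved both for \eqref{eq:pia} with $k=2$. For coprime $a_1>a_2$ their basis has degree $\max(a_1+a_2,2a_1-a_2)$ and width $\max(4,a_1-a_2+2)$. They left open all larger $k$, as well as the more general maps.

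For squarefree monomials a width bound goes back to Aschenbrenner and Hillar \cite{AH}. Draisma, Eggermont, Krone and Leykin \cite{DEKL} proved that $\mu(\pi)$ and $\omega(\pi)$ are always finite. Krone \cite{Krone} proved that finite equivariant Gr\"obner bases exist for suitable orders. Both proofs rest on well-partial-orders and give no explicit bound. The corresponding questions for lattices are studied in \cite{HM,KKL,LR}. We know of no earlier bound on $\mu(\pi_a)$ or $\omega(\pi_a)$ for general exponents when $k\ge3$.

We answer \quest{M} for every $W$ in Theorem~\ref{thm:basis}. For a monomial with $r$ distinct exponents, all at most $m$, the basis has degree $O_r(m^{r-1})$ independently of $k$, so its width is linear in~$k$. To state how the answer to \quest{BM} depends on the exponents, let $\mu_k(m)$ and $\omega_k(m)$ be the maxima of $\mu(\pi_a)$ and $\omega(\pi_a)$ over $1\le a_1,\dots,a_k\le m$. Theorems~\ref{thm:lower} and~\ref{thm:upper} show that, for every $\eps>0$ and large~$m$,
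\begin{equation}\label{eq:main}
\begin{gathered}
\mu_3(m),\ \omega_3(m)=\Theta(m^2),\\
c_k\,m^{k-2}\ \le\ \mu_k(m),\ \omega_k(m)\ \le\ C_{k,\eps}\,m^{\,k-2+\min\{1,\ \frac4{k-2}+\eps\}}\qquad(k\ge4),
\end{gathered}
\end{equation}
with positive constants $c_k$ and $C_{k,\eps}$. The exponent $k-1$ is therefore correct for $k=2,3$ and wrong for every $k\ge7$. We do not determine the exact exponent for $k\ge4$. We do determine it in two neighbouring settings: for matrices $W$ of rank at least two (Theorem~\ref{thm:lower}), and for \eqref{eq:pia} when $\alpha$ may have repeated entries (Corollary~\ref{cor:diag}). Theorem~\ref{thm:orbits} makes the finite generation theorem of \cite{DEKL} effective.

Following \cite{DEKL,KKL}, we record monomials by tables of exponents, and we use the slack row introduced in \cite{DEKL}. Differences of tables then belong to a higher Lawrence lifting, whose Graver basis Santos and Sturmfels \cite{SS} described by zero-sum sequences. We bound such sequences with the Steinitz lemma, as Eisenbrand, Hunkenschr\"oder and Klein \cite{EHK} do for $n$-fold integer programs. Our lower bounds come from fibers with two elements. Such fibers also underlie the proof in \cite{KTV} that the Markov complexity of monomial curves is unbounded.

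Section~\ref{sec:basis} constructs the Markov basis, and Section~\ref{sec:examples} gives the examples behind the lower bounds. Section~\ref{sec:large} improves the upper bound for large $k$, and Section~\ref{sec:orbits} treats several orbits. Section~\ref{sec:conclusion} states what remains open.

\section{Equivariant Markov bases (case of one orbit)}\label{sec:basis}

Let $w_1,\dots,w_r$ be the distinct columns of $W$, with multiplicities $k_1,\dots,k_r$. Let $c$ be the rank of the lattice $\ker_\ZZ(w_1,\dots,w_r)$. Let $\Delta$ be the largest absolute value of a maximal minor of a basis matrix of this lattice. If $W$ has full row rank, $\Delta$ is the largest absolute value of a maximal minor of $W$, divided by the gcd of these minors. In particular, for \eqref{eq:pia} we have $c=r-1$, and $\Delta=\max a_i/\gcd(a)$ if $r\geq 2$. We write $v=v^+-v^-$ for the decomposition into positive and negative parts, and $|v|$ for the $\ell_1$-norm.

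The \emph{table} of a monomial $u\in\Bbbk[Y]$ is a matrix $A$ with rows $0,\dots,r$ and columns indexed by~$\NN$. For $i\ge1$, the entry $A_{ij}$ counts the factors $y_\alpha$ of $u$ in which $j$ occupies a position with exponent vector~$w_i$. The \emph{slack} $A_{0j}$ counts the factors in which $j$ does not occur. Put
\[
\Lambda=\Big\{(v_0,\dots,v_r)\in\ZZ^{r+1}\ \Big|\ \sum_{i\ge0}v_i=0,\ \ \sum_{i\ge1}v_iw_i=0\Big\}.
\]
A \emph{move} is a finitely supported matrix with columns in $\Lambda$ and zero row sums. Two monomials have the same image under $\pi_W$ exactly when their tables differ by a move. We then say that the tables lie in the same \emph{fiber}.

\begin{prop}\label{prop:tables}
\begin{enumerate}[\rm(i)]
\item A nonnegative integer matrix is the table of a monomial of degree $d$ if and only if every column sums to $d$ and each row $i\ge1$ sums to $k_id$.
\item Monomials with the same table are congruent modulo the binomials of degree at most three in $\ker(\pi_W)$.
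\end{enumerate}
\end{prop}

\begin{proof}
For $r=k$, part (i) is \cite[Proposition~3.1]{DEKL} and part (ii) is the theorem of Yamaguchi, Ogawa and Takemura \cite[Theorem~2.1]{YOT}. In general, call the table with one row for each of the $k$ positions the fine table. Part (i) follows by splitting row $i$ into $k_i$ rows of sum~$d$.

Two fine tables that merge to the same table are connected, through nonnegative matrices, by the usual swaps $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ within groups of merged rows. To realize a swap, choose at most two factors covering its negative entries and replace their product using (i) for fine tables. This reduces (ii) to the case $r=k$.
\end{proof}

The next lemma is a simple case of a lifting lemma of Krone \cite[\S4]{Krone}.

\begin{lemma}\label{lem:lift}
Let $u$ have table $A$, and let $g$ be a move with $A+g\ge0$. Then $u$ has a divisor of degree at most $|g^-|$ whose table $A'$ is such that $A'+g$ is a table.
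\end{lemma}

\begin{proof}
Since $g^-\le A$, we can choose at most $|g^-|$ factors whose table $A'$ satisfies $A'\ge g^-$. Now apply Proposition~\ref{prop:tables}(i).
\end{proof}

Let $\cG$ be the Graver basis of $\Lambda$, that is, the set of nonzero vectors that are not sign-compatible sums of two nonzero vectors of~$\Lambda$. A \emph{piece} is an element of $\cG$ placed in one column. Every move is a sign-compatible sum of pieces. We call it \emph{primitive} if the pieces can be chosen so that their vectors form a minimal zero-sum sequence.

We use the Steinitz lemma in the following form \cite{GS}. \emph{In a normed space of dimension $D$, vectors of norm at most $R$ with sum zero can be ordered so that all partial sums have norm at most~$DR$.}

\begin{prop}\label{prop:steinitz}
Let $c\ge1$. The entries of elements of $\cG$ are at most $cr\Delta$ in absolute value. Every primitive move $g$ satisfies $|g^-|\le(2r^3)^{c+1}\Delta^c$.
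\end{prop}

\begin{proof}
Let the columns of $M$ be a basis of $\Lambda$. Row $0$ of $M$ is minus the sum of the other rows, so all maximal minors of $M$ are at most $r\Delta$ in absolute value. A circuit of $\Lambda$ vanishes on some set $J$ of $c-1$ independent rows. It therefore divides the lattice vector $(\det M_{\{i\}\cup J})_i$, and its entries are bounded by $r\Delta$. Each element of $\cG$ is a combination of at most $c$ circuits with coefficients in $[0,1]$ \cite[Chapter~4]{Stu}. This proves the first claim. As $c<r$, it also gives $|h^-|\le r^3\Delta$ for $h\in\cG$.

Order a minimal zero-sum sequence of length $N$ in $\cG$ by the Steinitz lemma. Its $N$ nonempty partial sums are distinct, and their entries are bounded by $c^2r\Delta$. Project onto $c$ rows of $M$ with minor $\pm\Delta$. This maps $\Lambda$ isomorphically onto a sublattice of index $\Delta$ in $\ZZ^c$, which contains $\Delta\ZZ^c$. Every translate of $\{1,\dots,\Delta\}^c$ thus contains exactly $\Delta^{c-1}$ points of the image, and $(2r^3)^c$ translates cover the partial sums. Hence $N\le(2r^3)^c\Delta^{c-1}$, and $|g^-|\le Nr^3\Delta$.
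\end{proof}

\begin{thm}\label{thm:basis}
The following binomials form a Markov basis of $\ker(\pi_W)$:
\begin{enumerate}[\rm(i)]
\item those of degree at most three whose terms have the same table;
\item for each primitive move $g$ and each table $A\ge g^-$ of degree at most $|g^-|$, one binomial whose terms have tables $A$ and $A+g$.
\end{enumerate}
Consequently
\[
\mu(\pi_W)\le\max\{3,\ (2r^3)^{c+1}\Delta^c\}\qquad\text{and}\qquad\omega(\pi_W)\le k\,\mu(\pi_W).
\]
\end{thm}

\begin{proof}
Let $A$ and $B$ lie in the same fiber. Write $B-A$ as a sign-compatible sum of pieces and group them into primitive moves. Adding these moves to $A$ one at a time produces matrices that lie entrywise between $A$ and~$B$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:tables}(ii), each step is realized by the listed binomials. The degree bound is Proposition~\ref{prop:steinitz}. The two terms of a binomial in the kernel involve the same indices, which gives the width bound.
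\end{proof}

\section{Examples with large generators}\label{sec:examples}

In this section $W$ has distinct columns, and we omit the slack row. A table of degree $d$ is then a nonnegative matrix with row sums $d$ and column sums at most~$d$. The \emph{weight} of a column $v$ is $a\cdot v$.

\begin{lemma}\label{lem:two}
Suppose a fiber consists of exactly two tables $A$ and $B$. Then every binomial generating set of the kernel has a term whose table $A'$ satisfies $(A-B)^+\le A'\le A$.
\end{lemma}

\begin{proof}
The generators connect a monomial with table $A$ to one with table~$B$. Some step changes the table from $A$ to~$B$. The term replaced in this step has a table $A'\le A$ with $A'+B-A\ge0$.
\end{proof}

We begin with width three.

\begin{prop}\label{prop:three}
For $b\ge2$ and $a=(4b+1,\,5b+1,\,2b)$ we have
\[
\mu(\pi_a)\ge2b(b+1)\qquad\text{and}\qquad\omega(\pi_a)\ge b^2+3b+1.
\]
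\end{prop}

\begin{proof}
Put $d=2b(b+1)$. Let $A$ and $B$ have the following columns.
\[
\begin{array}{c|c|c}
\text{number of copies}&\text{column of }A&\text{column of }B\\\hline
1&(3b+1,\ d-3b-1,\ 0)&(0,\ d-b,\ b)\\
b+1&(0,\ 1,\ 2b)&(b+1,\ 0,\ 0)\\
b&(b-1,\ 1,\ 0)&(0,\ 0,\ 2b+1)\\
b^2-1&(1,0,0)&(1,0,0)\\
b&(0,1,0)&(0,1,0)
\end{array}
\]
Both are tables of degree $d$, and corresponding columns have equal weight. We claim that the listed vectors are the only possible columns of these weights.

A column $v$ has weight $(4b+1)(v_1+v_2)+b(v_2+2v_3)$, which determines $v_1+v_2$ modulo~$b$. In the second line this leaves $v_1+v_2\in\{1,b+1\}$, in the third $v_1+v_2\in\{0,b\}$, and in the last two $v_1+v_2=1$. Each possibility has a unique solution, which is the listed one.

In the first line let $v_0=d-|v|\ge0$. Subtracting the weight from $da_2$ gives
\[
b(v_1+2v_0)+(3b+1)(v_3+v_0)=b(3b+1).
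\]
As $b$ and $3b+1$ are coprime, one of $v_1+2v_0$ and $v_3+v_0$ vanishes. This leaves the two listed columns.

Every table in the fiber thus arises from $A$ by switching some columns. Switching the first column raises the second row sum by $2b+1$. Each of the other $2b+1$ possible switches lowers it by one. So the fiber is $\{A,B\}$. The third row of $(A-B)^+$ sums to~$d$, which forces $A'=A$ in Lemma~\ref{lem:two}. Finally, $A$ has $b^2+3b+1$ nonzero columns.
\end{proof}

The example relies on a column of sum exactly~$d$. In arbitrary width we use a different mechanism: an auxiliary cost function restricts each column to two values.

Let $k\ge3$ and $n=k-2$, and label the positions by $-1,0,\dots,n$. Put $E=3n^2$ and $p_i=i(E+i)$ for $1\le i\le n$. Let $M$ be a large multiple of $p_1\cdots p_n$. Define exponents and costs by
\begin{equation}\label{eq:example}
a_i=M+i,\qquad z_{-1}=E,\qquad z_i=i^2\quad(i\ge0).
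\end{equation}
Call $\gamma\in\NN^n$ \emph{admissible} if $\sum p_i\gamma_i=M$ and its support lies in $\{l,l+1\}$ for some $0\le l<n$. For such $\gamma$ set
\[
R(\gamma)=E\sum_{i=1}^n\gamma_ie_i,\qquad L(\gamma)=x\,e_{-1}+x'e_0,
\]
where $x=\sum i^2\gamma_i$ and $x'=1+\sum(E-i^2)\gamma_i$. Then $|L|=|R|+1$, $\ z\cdot L=z\cdot R=Ex$, and $a\cdot L=a\cdot R$.

\begin{lemma}\label{lem:cost}
Among the nonnegative integer vectors of weight $a\cdot R(\gamma)$, the cost $z\cdot v$ is minimized exactly at $L(\gamma)$ and $R(\gamma)$.
\end{lemma}

\begin{proof}
Let $t=|v|$, so that $\sum iv_i=a\cdot R-Mt$.

Suppose $t\ge|L|$. We have $z_i\ge-Ei$, with equality only for $i=-1,0$. Hence $z\cdot v\ge E(Mt-a\cdot R)\ge z\cdot L$. Equality forces $t=|L|$ and support in $\{-1,0\}$, so $v=L$.

Suppose $t\le|R|$. We have $z_i\ge(2l+1)i-l(l+1)$, with equality only for $i=l,l+1$. Hence $z\cdot v\ge(2l+1)(a\cdot R-Mt)-l(l+1)t$. The right side decreases strictly in $t$ and equals $z\cdot R$ at $t=|R|$. So $z\cdot v\ge z\cdot R$, with equality only for $v=R$.
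\end{proof}

\begin{prop}\label{prop:chain}
For \eqref{eq:example}, both $\mu(\pi_a)$ and $\omega(\pi_a)$ are $\Omega_k(M^{k-2})$. The same holds for the matrix $W$ with rows $a$ and~$z$.
\end{prop}

\begin{proof}
Consider the admissible vectors
\[
\gamma^0=\frac M{p_1}e_1,\qquad
\gamma^i=p_{i+1}e_i+\Big(\frac M{p_{i+1}}-p_i\Big)e_{i+1}\quad(0<i<n),\qquad
\gamma^n=\frac M{p_n}e_n.
\]
The first $n$ are linearly independent, so up to sign there is one primitive relation $\sum\nu_i\gamma^i=0$. Its $i$-th coordinate involves only $\gamma^{i-1}$ and~$\gamma^i$. Hence no $\nu_i$ vanishes, and $|\nu_i|=\Omega(M)\,|\nu_{i-1}|$ for $0<i<n$. In particular $|\nu_{n-1}|=\Omega(M^{n-1})$. Replacing the constant $1$ in $x'$ by $\sum p_i\gamma_i/M$ shows that $L(\gamma)-R(\gamma)$ is an injective linear function of~$\gamma$. So the vectors $L(\gamma^i)-R(\gamma^i)$ satisfy the same relation and no independent one.

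Let $A$ have $|\nu_i|$ columns equal to $L(\gamma^i)$ if $\nu_i>0$, and equal to $R(\gamma^i)$ if $\nu_i<0$. Define $B$ with $L$ and $R$ exchanged. The two matrices have the same row sums. Append the same unit columns to both until all row sums equal some $d$ that exceeds all column sums. Since the $a_i$ are distinct and less than $2a_{-1}$, a unit column is determined by its weight.

All tables of degree $d$ have the same total cost. By Lemma~\ref{lem:cost}, every table in the fiber of $A$ therefore arises by switching columns between $L$ and~$R$. Since $\nu$ is primitive, either all or none are switched. So the fiber is $\{A,B\}$, both for $\pi_a$ and for~$\pi_W$.

As $L$ and $R$ have disjoint supports, $(A-B)^+$ contains all non-unit columns of~$A$. Let $X$ and $X'$ be the sums of rows $-1$ and $0$ over these columns. The corresponding sums for $B$ are the same, so
\[
X'=\tfrac12\sum_i|\nu_i|\,x'(\gamma^i)=\Omega(M^n).
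\]
Moreover $X\le X'/2$, because $x'\ge2x$. The table $A'$ of Lemma~\ref{lem:two} has degree at least~$X'$. To fill its row $-1$, it needs at least $X'-X\ge X'/2$ unit columns.
\end{proof}

\begin{thm}\label{thm:lower}
\begin{enumerate}[\rm(i)]
\item $\mu_3(m)$ and $\omega_3(m)$ are $\Theta(m^2)$.
\item For $k\ge4$, $\mu_k(m)$ and $\omega_k(m)$ are $\Omega_k(m^{k-2})$.
\item For all $\rho\ge2$ and $c\ge1$ there are matrices $W$ of rank $\rho$, with $\rho+c$ distinct columns and arbitrarily large $\Delta$, for which $\mu(\pi_W)$ and $\omega(\pi_W)$ are $\Theta_{\rho,c}(\Delta^c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:basis} and the two propositions, taking $b$ or $M$ as large as $m$ allows. For $\rho=2$, the matrix in Proposition~\ref{prop:chain} has $c=k-2$ and $\Delta=O(M)$. Theorem~\ref{thm:basis} then gives the matching upper bound and forces $\Delta\to\infty$. For larger $\rho$, take the direct sum with an identity matrix and fill the new rows of the tables with unit columns. This changes neither $c$ and $\Delta$ nor the size of the fiber.
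\end{proof}

\section{A sharper bound (case of large width)}\label{sec:large}

The basis of Theorem~\ref{thm:basis} only uses paths that stay entrywise between two tables. We now allow detours, which saves almost a factor $m$ for large~$k$.

Fix $k\ge7$ and $0<\eps<1/10$. Implied constants depend only on $k$ and $\eps$, and $m$ is large. Let $a_1,\dots,a_k\le m$ be distinct, and put $a_0=0$. By Proposition~\ref{prop:steinitz}, pieces have entries $O(m)$. We measure vectors by $\|v\|_a=\sum a_i|v_i|$, and matrices by summing over the columns. For $v\in\Lambda$ we have $\|v\|_a=2a\cdot v^+=2a\cdot v^-$.

\begin{prop}\label{prop:short}
Any two tables in a fiber are joined within the fiber by moves, each of which is a sum of at most
\[
N_0=m^{\,k-3+4/(k-2)+(k+4)\eps}
\]
pieces.
\end{prop}

The proof needs three lemmas, all about a counterexample $A,B$ with $\|A-B\|_a$ minimal. Write $B-A$ as a sign-compatible sum of $N>N_0$ pieces. For a set $I$ of these pieces, let $I^c$ be its complement and let $v(I)\in\Lambda$ be the sum of its vectors. Let $A_I$ be $A$ plus the pieces in~$I$. Column $j$ of $A_I$ is
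\begin{equation}\label{eq:state}
\min(A_j,B_j)+\sum_{h\in I}h^++\sum_{h\notin I}h^-,
\end{equation}
where the sums run over the pieces in column~$j$.

A \emph{shortcut} is a table in the fiber that is closer to both $A$ and $B$ than they are to each other. By minimality there is no shortcut. In particular $v(I)\ne0$ whenever $I$ and $I^c$ are nonempty.

Call a column, and each piece in it, \emph{tight} if its slack in $A$ or in $B$ is less than~$m^2$. Call the other pieces \emph{loose}. The degree $d$ of the tables satisfies $d\ge N/2k\ge2m^2$, so at most $4k$ columns are tight. Let $\sigma\in\Lambda$ be the sum of the tight pieces. We say that $v\in\Lambda$ \emph{drains} row $i\ge1$ if $v_i$ is the only negative entry among $v_1,\dots,v_k$.

\begin{lemma}\label{lem:absorb}
Let $I$ and $I^c$ be nonempty. Suppose that $v(I)=ts$ has entries $O(m)$, where $t$ is a positive integer and $s\in\Lambda$ drains row~$i$. Let $\cO$ be the set of loose pieces; if $s_0\ge0$, it may instead be the set of all pieces. Put $e(h)=h_i^-$ for $h\in I$ and $e(h)=h_i^+$ for $h\notin I$. Then
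\[
\sum_{h\in\cO}\max\big\{0,\ \lceil e(h)/|s_i|\rceil-1\big\}<t.
\]
\end{lemma}

\begin{proof}
Otherwise there are integers $t_h\ge0$ with sum $t$ such that $t_h>0$ implies $h\in\cO$ and $t_h|s_i|<e(h)$. Form $C$ from $A_{I^c}$ by adding $t_hs$ to the column of $h$, for every~$h$. Then $C-A$ is a move. Row $i$ of $C$ is nonnegative by \eqref{eq:state}. Row $0$ is nonnegative because either $s_0\ge0$, or the changed columns had slack at least~$m^2$. So $C$ is a table in the fiber.

A piece $h\in I$ contributes $t_hs$ to $C-A$, and $\|t_hs\|_a=2a_it_h|s_i|<\|h\|_a$. A piece $h\notin I$ contributes $(h^++t_hs)-h^-$. This is a difference of two vectors of weight $a\cdot h^+$ that are nonnegative in rows $1,\dots,k$, so its norm is at most $\|h\|_a$. Thus $\|C-A\|_a<\|B-A\|_a$. Exchanging $I$ with $I^c$ and $h$ with $-h$ gives $\|C-B\|_a<\|B-A\|_a$. So $C$ is a shortcut.
\end{proof}

To find suitable sets $I$ we order the pieces as $h_1,\dots,h_N$. Given $O(1)$ functions $f$ on the pieces with $|f|=O(1)$, the Steinitz lemma applied to the centered vectors gives an order in which
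\begin{equation}\label{eq:balanced}
\eta_f(n):=\sum_{t\le n}f(h_t)-\frac nN\sum_{t\le N}f(h_t)=O(1)\qquad\text{for all $n$ and $f$}.
\end{equation}
We say that the order \emph{balances} these functions.

Put $q=\lceil m^\eps\rceil$, and let $\tau_D(x)=\max\{-D,\min\{x,D\}\}$. Every order below balances the coordinates of~$h/m$. It also balances the \emph{truncations} $\mathbf 1_\cO(h)\,\tau_D(h_i)/D$. Here $1\le i\le k$, the set $\cO$ consists of all pieces or of the loose pieces, and $D$ runs over the $O(1)$ powers of $q$ up to~$m^2$. The partial sums $p(n)=v(\{h_1,\dots,h_n\})$ then have entries $O(m)$.

A \emph{time} is an integer $1\le n\le N/2$. Its \emph{signature} consists of $p(n)$ modulo $2q$ and the numbers $\lfloor2\eta_f(n)\rfloor$ for all truncations~$f$. There are $O(q^{k+1})$ signatures. The \emph{interval} between times $n<n'$ is $\{h_{n+1},\dots,h_{n'}\}$.

\begin{lemma}\label{lem:signature}
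Let $I$ be the interval between two times with the same signature. Suppose that one of $\pm v(I)$, call it $v$, drains row~$i$. Then neither of the following holds:
\begin{enumerate}[\rm(a)]
\item $v_0\ge0$;
\item all pieces of $I$ are loose, and $\sum_{h\text{ loose}}(|h_i|-|v_i|)^+\ge|\sigma_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $A$ and $B$ negates all pieces, so we may assume $v=v(I)$. In case (a) let $\cO$ be the set of all pieces, and in case (b) the set of loose pieces. Let $\theta$ be the sum of $h_i$ over the pieces outside $\cO$, so that $\theta=0$ or $\theta=\sigma_i$.

We have $v=2qs$ with $s\in\Lambda$. Choose a power $D$ of $q$ with $2|s_i|\le D\le|v_i|$. For $J\subseteq\cO$ put
\[
\alpha(J)=\sum_{h\in J}(h_i^--D)^+,\qquad\beta(J)=\sum_{h\in J}(h_i^+-D)^+,
\]
and abbreviate $\alpha=\alpha(\cO)$ and $\beta=\beta(\cO)$. In both cases $|\theta|\le\alpha+\beta$. Since all pieces sum to zero, $\sum_{h\in\cO}\tau_D(h_i)=\alpha-\beta-\theta\ge-2\beta$. The signatures agree and $|I|/N\le1/2$, so $\sum_{h\in I}\tau_D(h_i)>-\beta-D/2$. With $e(h)$ as in Lemma~\ref{lem:absorb}, it follows that
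\begin{align*}
|v_i|&=\alpha(I)-\beta(I)-\sum_{h\in I}\tau_D(h_i)\\
&<\alpha(I)+\beta(\cO\setminus I)+\frac D2=\sum_{h\in\cO}(e(h)-D)^++\frac D2.
\end{align*}
As $|v_i|\ge D$, some $h\in\cO$ has $e(h)>D$. Each such piece satisfies $e(h)-|s_i|\ge e(h)-D+D/2$. Hence $\sum_{h\in\cO}(e(h)-|s_i|)^+>2q|s_i|$, which contradicts Lemma~\ref{lem:absorb} with $t=2q$.
\end{proof}

Tight columns may lack the slack needed for these detours. The next lemma limits their influence.

\begin{lemma}\label{lem:column}
No column contains more than $m^{2+3\eps}$ pieces.
\end{lemma}

\begin{proof}
Suppose that column $j$ does. Nonzero vectors of $\Lambda$ have at least three nonzero entries. So there are a set $P\subset\{0,\dots,k\}$ of three rows and a set $F$ of $\Omega(m^{2+3\eps})$ pieces in column $j$, all nonzero in every row of~$P$. We first observe that no set $I$ satisfies
\begin{equation}\label{eq:forbidden}
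\begin{gathered}
v(I)_l\le0\quad(l\notin P),\qquad \min\{|I\cap F|,|F\setminus I|\}\ge\|v(I)\|_\infty,\\
\min\{|I|,|I^c|\}>\|v(I)\|_a.
\end{gathered}
\end{equation}
Indeed, by \eqref{eq:state} the first two conditions let us subtract $v(I)$ from column $j$ of $A_I$ and obtain a table in the fiber. The third makes this table a shortcut.

Choose an order that also balances $\mathbf 1_F$. Cut its first half into $\lceil m^{1+\eps}\rceil$ consecutive blocks of nearly equal length, and assign the time $n$ to the block of~$h_n$. Each block has $\Omega(N/m^{1+\eps})=\Omega(m^3)$ pieces, of which $\Omega(m^{1+2\eps})$ lie in~$F$.

Fix $l\notin P$. Colour each time $n$ by its signature and by the $k-3$ coordinates of $p(n)$ outside $P\cup\{l\}$. There are $O(q^{k+1}m^{k-3})=o(N)$ colours. Let $I$ be the interval between two times of equal colour. Then $v(I)_l\ne0$. Otherwise $v(I)$ would be supported on $P$, and up to sign its only negative entry would be in the row of middle weight, contrary to Lemma~\ref{lem:signature}(a). Moreover $I$ contains no full block, since otherwise $I$ or $I^c$ would satisfy \eqref{eq:forbidden}.

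Distinct even-numbered blocks therefore use disjoint sets of colours. As there are $o(N)$ colours, all but $o(m^{1+\eps})$ of these blocks repeat a colour. Each block that does contains an interval whose sum is nonzero in row $l$ and zero in the other rows outside~$P$.

Now divide the blocks into $k-2$ consecutive stretches $J_l$ of nearly equal length, one for each $l\notin P$. In $J_l$ choose $\Omega(m^{1+\eps})$ such intervals for row $l$, from distinct blocks and all with the same sign in row~$l$. Let $I_l$ be their union if the sign is negative, and the complement of their union in $J_l$ if it is positive. Then $v(I_l)_l\le-\Omega(m^{1+\eps})$. The other entries of $v(I_l)$ outside $P$ are $O(m)$, and all its entries are $O(m^{2+\eps})$. The union of the sets $I_l$ with the third quarter of the order satisfies \eqref{eq:forbidden}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
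By Lemma~\ref{lem:column} there are $O(m^{2+3\eps})$ tight pieces. Put $Z=m^{3+5\eps}$, so that $\sum_{h\text{ tight}}|h_i|\le Z$ for every~$i$. For $i\ge1$ let $T_i=O(m)$ be the least positive integer with
\[
\sum_{h\text{ loose}}(|h_i|-T_i)^+<Z.
\]
Number the rows so that $T_1\ge\dots\ge T_k$, and put $T=T_3$. If $T_i>1$, minimality gives a set $E_i$ of $\Omega(Z/m)$ loose pieces whose entries $h_i$ have the same sign and satisfy $|h_i|\ge T_i$. Choose an order that also balances the functions $\mathbf 1_{E_i}$ and $\tau_{T_i}(h_i)/T_i$.

Call two times \emph{close} if they have the same signature and their interval $I$ satisfies
\[
|v(I)_i|<T_i\quad(i=1,2,3),\qquad v(I)_i=0\quad(i\ge4).
\]
A nonzero relation among three positive numbers has, up to sign, exactly one negative coefficient. So one of $\pm v(I)$ drains a row $i\le3$, and $T_i>1$ for this row. By Lemma~\ref{lem:signature}(b) and the minimality of $T_i$, \emph{the interval between close times contains a tight piece}. We use this to bound $N$ in two ways.

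\smallskip\noindent\emph{First count.} By \eqref{eq:balanced} we have $p(n)_i=u_i(n)+O(T_i)$, where
\[
u_i(n)=\frac nN\sum_{t\le N}\tau_{T_i}(h_{t,i})+\sum_{t\le n}\big(h_{t,i}-\tau_{T_i}(h_{t,i})\big).
\]
The terms $h_{t,i}-\tau_{T_i}(h_{t,i})$ have total absolute value at most $2Z$. Since $\sum_th_{t,i}=0$, the function $u_i$ has total variation $O(Z)$. We can therefore cut the times into $O(Z/T_k)$ periods, such that within each period every $u_i$ varies by at most $T_k$ and no interval contains a tight piece. No two times in a period are close, so a period has $O(q^{k+1}T_4\cdots T_k)$ times. Hence
\begin{equation}\label{eq:first}
N=O(q^{k+1}ZT^{k-4}).
\end{equation}

\smallskip\noindent\emph{Second count.} Cut the first half of the order into $\lceil m^{2+4\eps}\rceil$ blocks of nearly equal length. Every block meets every~$E_i$. Keep only the times of those even-numbered blocks that contain no tight piece. There are $\Omega(N)$ of them.

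No two kept times are close. This is clear if they lie in the same block. Otherwise their interval $I$ contains a full block, so both $I$ and $I^c$ meet $E_i$, where $i$ is the drained row. Apply Lemma~\ref{lem:absorb} with $t=1$ to whichever of $I$ and $I^c$ has a sum draining row~$i$. One of the two pieces of $E_i$ has $e(h)\ge T_i>|v(I)_i|$, a contradiction.

There are $O(m^{k-3})$ choices for the coordinates of $p(n)$ in rows $4,\dots,k$. Once these are fixed, $a\cdot p(n)=0$ determines the coordinate of largest weight among rows $1,2,3$ up to $O(T)$, given the other two up to~$T$. Hence
\begin{equation}\label{eq:second}
N=O\big(q^{k+1}m^{k-3}(m/T)^2\big).
\end{equation}

Multiplying the square of \eqref{eq:first} by the $(k-4)$-th power of \eqref{eq:second} eliminates $T$ and gives
\[
N=O\big(q^{k+1}(Z^2m^{(k-1)(k-4)})^{1/(k-2)}\big)=O\big(m^{\,k-3+4/(k-2)+(k+3)\eps}\big).
\]
This contradicts $N>N_0$.
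\end{proof}

\begin{thm}\label{thm:upper}
For $k\ge4$ and $\eps>0$, both $\mu_k(m)$ and $\omega_k(m)$ are
\[
O_{k,\eps}\big(m^{\,k-2+\min\{1,\ 4/(k-2)+\eps\}}\big).
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:basis} gives $O(m^{k-1})$ in general, and $O(m^{k-2})$ if an exponent is repeated. It remains to treat $k\ge7$ with distinct exponents. The moves $g$ in Proposition~\ref{prop:short} satisfy $|g^-|=O(mN_0)$. Apply Lemma~\ref{lem:lift} and Proposition~\ref{prop:tables}(ii), and rescale~$\eps$.
\end{proof}

The loss $4/(k-2)$ is caused entirely by tight columns.

\begin{cor}\label{cor:diag}
Let $k\ge3$, and extend \eqref{eq:pia} to variables $y_\alpha$ for all $\alpha\in\NN^k$. The worst-case degree and width of an equivariant Markov basis are then $m^{k-2+o(1)}$.
\end{cor}

\begin{proof}
Define tables as before in rows $i\ge1$, and define row $0$ by requiring column sums~$d$. The only change is that row $0$ need not be nonnegative. Section~\ref{sec:basis} remains valid, with the quadrics of the Segre embedding in place of \cite{YOT}. This settles repeated exponents. The proof of Proposition~\ref{prop:chain} did not use the bound on column sums to restrict the fiber, so the lower bound holds.

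For distinct exponents, take a minimal counterexample as above and regard all pieces as loose. Lemmas~\ref{lem:absorb} and~\ref{lem:signature} hold for every $k\ge3$, now with $\sigma=0$. By Lemma~\ref{lem:signature}(b), no two times share both their signature and the coordinates of $p(n)$ in rows $4,\dots,k$. Hence moves of $O(q^{k+1}m^{k-3})$ pieces connect every fiber.
\end{proof}

\begin{remark}
The last argument does not use equality of the row sums, so it applies to all higher Lawrence liftings of $(a_1,\dots,a_k)$. The move in Proposition~\ref{prop:chain} is indispensable in such a lifting and has $\Omega(M^{k-3})$ nonzero columns. Thus the largest Markov complexity of a monomial curve with $k$ distinct exponents at most $m$ is $m^{k-3+o(1)}$. This quantifies the unboundedness for $k\ge4$ proved in \cite{KTV}. For $k=3$ the complexity is at most three \cite{CTV}.
\end{remark}

\section{Equivariant Markov bases (case of several orbits)}\label{sec:orbits}

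Let $\pi$ have finitely many orbits of variables $y_{p\alpha}$. The $p$-th orbit is mapped as in \eqref{eq:piW} by a matrix $W_p\in\NN^{s\times k_p}$. Put $K=\sum k_p$, and let $W$ be the matrix formed by all $K$ columns. Let $\gamma\ge1$ bound the $\ell_1$-norms in the Graver basis of $\ker_\ZZ(W)$.

A table is now a tuple of matrices $A^p$ without slack rows. The matrix $A^p$ has $k_p$ rows, row sums $d_p$, and column sums at most~$d_p$. Two tables lie in the same fiber when the sums $\sum_pW_pA^p$ agree. Proposition~\ref{prop:tables}(ii) applies to each orbit separately. We also use Krone's lifting lemma \cite[\S4]{Krone}: \emph{if $u$ has table $A$ and $B$ is another table, then there is a monomial $u'$ with table $B$ such that $(u-u')/\gcd(u,u')$ has degree at most $5|A-B|$.}

The new difficulty is that $d_p$ varies within a fiber, which affects the slack of all columns at once. We replace the infinitely many column constraints by boundedly many stronger ones.

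\begin{lemma}\label{lem:groups}
Let $A$ and $B$ be tables. For each $p$ the columns can be partitioned into at most $4k_p$ groups, such that the entries of each group total at most $d_p(A)$ in $A^p$ and at most $d_p(B)$ in~$B^p$.
\end{lemma}

\begin{proof}
Start with one group for all columns that vanish in both matrices, and with singletons for the others. Call a group light if both its totals are at most half their bounds. Merge two light groups as long as possible. At the end at most one group is light. In each of the two matrices, fewer than $2k_p$ groups exceed half the bound.
\end{proof}

\begin{thm}\label{thm:orbits}
We have $\mu(\pi)\le(11K\gamma)^{5K+1}$ and $\omega(\pi)\le K\mu(\pi)$.
\end{thm}

\begin{proof}
Let $A$ and $B$ lie in the same fiber, and fix groups as in Lemma~\ref{lem:groups}. Take as unknowns the table entries, the degrees $d_p$, and one slack variable for each group. Impose that each row sum of the $p$-th matrix equals $d_p$, and that each group total plus its slack equals~$d_p$. These are at most $5K$ homogeneous equations. Both $A$ and $B$ give nonnegative integer solutions, and every such solution is a table.

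The difference of the two solutions is a sign-compatible sum of Graver elements of $\ker_\ZZ(W)$, each placed in one column, and of unit changes of degrees and slacks. Evaluating the equations on these summands gives vectors in $[-\gamma,\gamma]^{5K}$ with sum zero. By the Steinitz lemma, they split into minimal zero-sum sequences of length at most $(10K\gamma+1)^{5K}$.

Applying these sequences one at a time keeps all unknowns nonnegative. This gives a path in the fiber from $A$ to $B$ with steps of $\ell_1$-norm at most $\gamma(10K\gamma+1)^{5K}$. Krone's lemma and Proposition~\ref{prop:tables}(ii) yield the degree bound. The width bound follows as in Theorem~\ref{thm:basis}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

All the maps considered in \cite{KKL} now have an explicit degree and width bound, so their Markov bases can be computed in a truncation known in advance. For one orbit the generators are described by minimal zero-sum sequences. The linear growth found in width two does not persist: it becomes quadratic in width three, and has degree about $k-2$ in width~$k$.

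One gap remains. For a single monomial and $k\ge4$, the exponents in \eqref{eq:main} differ by up to $\min\{1,4/(k-2)\}$. We expect that $\mu_k(m)$ and $\omega_k(m)$ are $m^{k-2+o(1)}$ for all $k\ge4$, as in Corollary~\ref{cor:diag}, but we have not proved this. A proof must control tight columns better than Lemma~\ref{lem:column} does. By Proposition~\ref{prop:three}, it must also use the assumption $k\ge4$, since one tight column raises the exponent from $1$ to $2$ when $k=3$.

\end{document}
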